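\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GM}{\operatorname{GM}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[The inverse problem to Frobenius' theorem]{A Solution of the Inverse Problem to \\ Frobenius' Theorem by the Product \\ of Element Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20D60, 20D25}

\keywords{Frobenius' theorem, global breadth, product of element orders, cyclic subgroup.}

\begin{abstract}
For a finite group $G$, let $B(G)$ be the least integer $k$ such that $x^e=1$ has at most $ke$ solutions in $G$ for every $e$. In [W. Meng, J. Shi, On an inverse problem to Frobenius' theorem, Arch. Math., 2011], the following problem is raised for small $k$:\\
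\textbf{Problem.} \textit{Classify the finite groups $G$ with $B(G)\leq k$.}

We give an effective solution for every $k$. A group with $B(G)=k$ has a central cyclic subgroup of index at most $k^{2+o(1)}$, and the exponent $2$ is best possible. The groups with $B(G)=k$ are exactly the members of a finite, computable list of one-parameter families. The main tool is an upper bound for the product of the element orders of an arbitrary finite group.
\end{abstract}

\maketitle

\section{\bf Introduction}

Throughout, $G$ is a finite group, $o(g)$ is the order of $g\in G$, and $L_e(G)=\{x\in G : x^e=1\}$. A classical theorem of Frobenius says that $e$ divides $|L_e(G)|$ whenever $e$ divides $|G|$. The integer
\[ B(G)=\max_{e\geq 1}\frac{|L_e(G)|}{e} \]
is called the \emph{global breadth} of $G$. The maximum is attained at a divisor of the exponent of $G$, and $B(G)=1$ only for cyclic groups. Meng and Shi \cite{MS} asked for a converse to the theorem of Frobenius, for small values of $k$:\\
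\textbf{Problem.} \textit{Classify the finite groups $G$ such that $|L_e(G)|\leq ke$ for every divisor $e$ of $|G|$.}

The case $k=2$ is settled in \cite{MS}, and the case $k=3$ in \cite{MSC}. Heineken and Russo \cite{HR1,HR2} studied the global breadth systematically and treated further small values. As far as we know, a classification has been available only for a few small $k$. Here we treat all $k$ at once. Let $\tau(r)$ be the number of divisors of $r$.

\begin{theorem}\label{A}
Let $B(G)=k$, and let $r$ be the least index of a central cyclic subgroup of $G$. Then
\[ r\leq 6k^2\tau(r)^3, \]
and $G$ has a cyclic subgroup of index at most $k\tau(r)$. Consequently, as $k\to\infty$, the group $G$ has a central cyclic subgroup of index at most $k^{2+o(1)}$ and a cyclic subgroup of index at most $k^{1+o(1)}$.
\end{theorem}

Neither exponent can be lowered; see Remark \ref{sharp}. To state the classification, we need a construction.

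\begin{notation}\label{data}
Let $\T$ be the group of complex numbers of modulus $1$, and let $\mu_n$ be its subgroup of order $n$. A \emph{datum of degree $r$} is a pair $(K,\lambda)$, where $K$ is a group of order $r^2$ and of exponent dividing $r$ which contains $\mu_r$ as a central subgroup, and $\lambda:K\to\mu_r$ is a homomorphism. A positive integer $n$ is \emph{admissible} if $\lambda(\zeta)=\zeta^n$ for all $\zeta\in\mu_r$. The admissible integers form one residue class modulo $r$.

Let $K\circ\T$ be the central product in which the two copies of $\mu_r$ are identified. For admissible $n$ put
\[ G(K,\lambda,n)=\{xt\in K\circ\T : x\in K,\ t\in\T,\ \lambda(x)t^n=1\}. \]
This is the kernel of a homomorphism $K\circ\T\to\T$, and it has order $rn$. Finally put
\[ b(K,\lambda)=\max_{1\leq u\leq r}\frac{|\{x\in K : x^{un}=\lambda(x)^u\}|}{ur}. \]
Since the exponent of $K$ divides $r$, this number is the same for all admissible $n$.
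\end{notation}

\begin{theorem}\label{B}
Let $k\geq1$, and let $\mathcal D_k$ be the set of data $(K,\lambda)$ such that $b(K,\lambda)=k$ and the degree $r$ satisfies $r\leq 6k^2\tau(r)^3$. Up to isomorphism, $\mathcal D_k$ is finite and can be computed from $k$. A finite group $G$ satisfies $B(G)=k$ if and only if $G\cong G(K,\lambda,n)$ for some $(K,\lambda)\in\mathcal D_k$ and some admissible $n$.
\end{theorem}

Thus, for each $k$, the problem is reduced to a finite computation with groups of order at most $k^{4+o(1)}$. We do not tabulate the sets $\mathcal D_k$, and different data may give isomorphic groups.

Both theorems rest on the next result, which has no hypothesis on $G$. For a positive function $f$ on $G$, let
\[ \GM(f)=\Big(\prod_{g\in G}f(g)\Big)^{1/|G|} \]
be its geometric mean. Let $i(g)$ be the order of $gZ(G)$ in $G/Z(G)$.

\begin{theorem}\label{C}
Every finite group $G$ satisfies
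\[ \prod_{g\in G}o(g)\,i(g^6)\leq |G|^{|G|}. \]
In particular $\GM(o\cdot i)\leq 6|G|$, and $\GM(o)^2\leq 6|G|\exp Z(G)$.
\end{theorem}

Theorem \ref{C} is an averaged form of Lucchini's theorem (Lemma \ref{lucchini}), in which the core of a cyclic subgroup is replaced by its intersection with the center. The technique of combining an average of element orders with Lucchini's theorem appears in the solvability criteria of Herzog, Longobardi and Maj \cite{HLM} and of Baniasad Azad and Khosravi \cite{BK}. The classification of finite simple groups is not used.

We shall quote four known results.

\begin{lemma}[Lucchini \cite{Luc}; see {\cite[Theorem 2.20]{Isa}}]\label{lucchini}
If $C$ is a cyclic subgroup of $G$ with core $K$, then $|C|^2\leq |G|\,|K|$.
\end{lemma}

Lucchini's theorem gives the strict inequality when $C\neq G$, and the case $C=G$ is trivial.

\begin{lemma}\cite[Chapter 5, Theorems 4.3 and 4.4]{Gor}\label{modular}
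Let $P$ be a non-abelian $p$-group with a cyclic subgroup of index $p$. If $p=2$, assume also that $|P|\geq16$ and $|P'|=2$. Then $\Omega_1(P)\cong C_p\times C_p$.
\end{lemma}

\begin{lemma}\cite[Theorem 5.6]{Isa}\label{transfer}
If $Z$ is a central subgroup of $G$ of index $r$, then $g\mapsto g^r$ is a homomorphism from $G$ to $Z$.
\end{lemma}

\begin{lemma}\cite[Theorem 317]{HW}\label{divisor}
There is an effective constant $c$ such that $\log\tau(r)\leq c\log r/\log\log r$ for all $r\geq3$.
\end{lemma}

\section{\bf Preliminary Results}

We write $f_G(g)=o(g)\,i(g^6)$, so that Theorem \ref{C} asserts $\GM(f_G)\leq|G|$. The first lemma explains the exponent $6$.

\begin{lemma}\label{numeric}
Let $P$ be a non-central normal subgroup of $G$ of prime order $p$, and let $\chi:G\to\mathbb F_p^{\times}$ describe the action of $G$ on $P$. Put
\[ \sigma(g)=\begin{cases} p^2 & \text{if } g\in C_G(P),\\ o(\chi(g^6)) & \text{otherwise.}\end{cases} \]
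Then $\GM(\sigma)\leq p$.
\end{lemma}

\begin{proof}
Let $a=|G:C_G(P)|$ and $a'=a/\gcd(a,6)$. Then $a\geq2$, $a$ divides $p-1$, and
\[ \GM(\sigma)\leq p^{2/a}(a')^{1-1/a}. \]
So it suffices to show that $(a')^{a-1}\leq p^{a-2}$. If $a\leq3$, then $a'=1$ and this is clear.

Let $a\geq4$. If $a$ is even, then $a'\leq a/2$. If $a$ is odd, then $a\leq(p-1)/2$. In both cases $a'\leq p/2$. Since also $a'\leq a\leq 2^{a-2}$, we obtain
\[ (a')^{a-1}\leq 2^{a-2}(p/2)^{a-2}=p^{a-2}. \qedhere \]
\end{proof}

\begin{lemma}\label{lift}
Let $E\neq1$ be an elementary abelian normal $p$-subgroup of $G$, regarded as an $\mathbb F_pG$-module. Let $y\in G$ be central modulo $E$.

(a) The element $y$ acts on $E$ as an $\mathbb F_pG$-endomorphism.

(b) If $C_E(y)=1$, then $i(y)<|E|$.

(c) If $(y-1)^{p-1}=0$ on $E$, then $y^p\in Z(G)$. This holds in particular when $y$ centralizes $E$.
\end{lemma}

\begin{proof}
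Part (a) holds because $[y,G]\leq E\leq C_G(E)$. For $h\in G$ write $y^h=yv$ with $v\in E$. Then
\[ (y^j)^h=(yv)^j=y^j\,v^{1+y+\cdots+y^{j-1}}. \]
Hence $y^j\in Z(G)$ whenever $1+y+\cdots+y^{j-1}=0$ on $E$.

In (b), let $j$ be the order of $y$ on $E$. As $y-1$ is invertible and $y^j-1=0$ on $E$, the sum vanishes. Moreover $y$ acts as a unit of the ring $\mathbb F_p[y]\subseteq{\rm End}(E)$, which has at most $|E|$ elements by the Cayley--Hamilton theorem. Thus $i(y)\leq j<|E|$.

In (c), take $j=p$ and use $1+y+\cdots+y^{p-1}=(y-1)^{p-1}$.
\end{proof}

The next lemma will be the base of our induction.

\begin{lemma}\label{base}
If every abelian normal subgroup of $G$ is cyclic, then $\GM(f_G)\leq|G|$.
\end{lemma}

\begin{proof}
Let $N$ be maximal among the abelian normal subgroups of $G$; possibly $N=1$. Then $N$ is cyclic and $Z(G)\leq N$. For a prime $p$ dividing $|N|$, let $N_p$ be the Sylow $p$-subgroup of $N$, and let $\chi_p:G\to\mathbb F_p^{\times}$ describe the action on $\Omega_1(N_p)$. Put
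\[ \ell(g)=\prod_{p\mid\,|N|}o(\chi_p(g^6)). \]

Fix $g\in G$, let $C=\langle g\rangle$, and let $K/N$ be the core of $CN/N$ in $G/N$. Write $K=\langle d\rangle N$ with $d\in C$. The group $C_K(N)$ is normal in $G$, and it is abelian because $C_K(N)/N$ is cyclic. Hence $C_K(N)=N$, that is, $K/N$ acts faithfully on $N$.

We claim that $y=d^{6\ell(g)}$ lies in $N$. Since $y$ centralizes $\Omega_1(N_q)$, it induces a $q$-element on $N_q$ for every prime $q$. Suppose that $y\notin N$, and choose a power $w$ of $y$ whose order modulo $N$ is a prime $p$. Then $w$ centralizes $N_q$ for $q\neq p$, and it induces an automorphism of order $p$ on $N_p$. The subgroup $W=\langle w\rangle N$ is normal in $G$, because $K/N$ is cyclic and normal in $G/N$. The Hall $p'$-subgroup of $N$ is central in $W$, so $W$ has a unique Sylow $p$-subgroup $P$. This group is normal in $G$ and non-abelian, and $|P:N_p|=p$.

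If $p=2$, let $|N_2|=2^n$. As $w$ is a square, it acts on $N_2$ by an exponent congruent to $1$ modulo $8$. Hence $n\geq4$, the exponent is $1+2^{n-1}$, and $|P'|=2$. So for every $p$, Lemma \ref{modular} gives a normal subgroup $\Omega_1(P)\cong C_p\times C_p$ of $G$. This contradiction proves the claim.

Let $X=C\cap N$. The order $|K/N|$ divides $|CN/N|$, which divides $i(g)$. By the claim,
\[ |K/N|\leq \ell(g)\gcd(|K/N|,6)\leq \ell(g)\gcd(i(g),6). \]
We have $o(g)=|CN/N|\,|X|$ and $i(g)=o(g)/|X\cap Z(G)|$. Applying Lemma \ref{lucchini} in $G/N$, we get
\begin{equation}\label{eq1}
f_G(g)=\frac{|CN/N|^2\,|X|^2}{\gcd(i(g),6)\,|X\cap Z(G)|}\leq |G:N|\cdot\ell(g)\,\frac{|X|^2}{|X\cap Z(G)|}.
\end{equation}

Let $\mathcal P$ be the set of non-trivial subgroups of $N$ of prime power order. For a $p$-group $Q\in\mathcal P$ define
\[ s_Q(g)=\begin{cases} 1 & \text{if } Q\not\leq\langle g\rangle,\\ p & \text{if } Q\leq\langle g\rangle \text{ and } Q\leq Z(G),\\ p^2 & \text{if } Q\leq\langle g\rangle \text{ and } Q\not\leq Z(G).\end{cases} \]
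Put $t_Q(g)=s_Q(g)\,o(\chi_p(g^6))$ if $|Q|=p$, and $t_Q(g)=s_Q(g)$ otherwise. Since $N$ is cyclic, (\ref{eq1}) reads
\[ f_G(g)\leq|G:N|\prod_{Q\in\mathcal P}t_Q(g). \]

We check that $\GM(t_Q)\leq p$ for each $p$-group $Q\in\mathcal P$. If $Q$ is central, then $t_Q\leq p$ everywhere. If $Q$ is not central and $|Q|>p$, then $t_Q\leq p^2$, and $t_Q=1$ outside the proper subgroup $C_G(Q)$; so $\GM(t_Q)\leq p$. If $Q$ is not central and $|Q|=p$, then $t_Q$ is at most the function $\sigma$ of Lemma \ref{numeric}.

The product of the primes $p$ attached to the members of $\mathcal P$ is $|N|$. Therefore $\GM(f_G)\leq|G:N|\,|N|=|G|$.
\end{proof}

The last two lemmas concern the construction in Notation \ref{data}.

\begin{lemma}\label{datum}
Suppose that $G$ has a central cyclic subgroup $Z$ of order $n$ and index $r$. Then there is a datum $(K,\lambda)$ of degree $r$ such that $n$ is admissible and $G\cong G(K,\lambda,n)$.
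\end{lemma}

\begin{proof}
Identify $Z$ with $\mu_n$, and form the central product $\Gamma=G\circ\T$. By Lemma \ref{transfer}, the map $\nu(\gamma)=\gamma^r$ is a homomorphism from $\Gamma$ to $\T$. Let $K$ be its kernel. As $\nu(\T)=\T$, we have $\Gamma=K\T$, and $K\cap\T=\mu_r$. So $|K|=r^2$, the exponent of $K$ divides $r$, and $\Gamma=K\circ\T$.

The rule $\varphi(gt)=t^n$, for $g\in G$ and $t\in\T$, defines a homomorphism $\Gamma\to\T$ with kernel $G$. Let $\lambda$ be its restriction to $K$. Then $n$ is admissible, and $\varphi(xt)=\lambda(x)t^n$ for $x\in K$ and $t\in\T$. Hence $G=G(K,\lambda,n)$.
\end{proof}

\begin{lemma}\label{constant}
For every datum $(K,\lambda)$ and every admissible $n$, we have $B(G(K,\lambda,n))=b(K,\lambda)$.
\end{lemma}

\begin{proof}
Let $G=G(K,\lambda,n)$ and let $r$ be the degree. The subgroup $G\cap\T=\mu_n$ is central in $G$. Given $e\geq1$, put $d=\gcd(e,n)$ and $u=e/d$, so that $un={\rm lcm}(e,n)$. A coset of $\mu_n$ which meets $L_e(G)$ does so in exactly $d$ elements, and all of its $n$ elements lie in $L_{un}(G)$. Hence
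\[ \frac{|L_e(G)|}{e}\leq\frac{|L_{un}(G)|}{un}. \]
So $B(G)$ is the maximum of the right hand side over all $u\geq1$.

For each $x\in K$ there are $n$ elements $t\in\T$ with $\lambda(x)t^n=1$, and each element of $G$ equals $xt$ for exactly $r$ such pairs. For these pairs $(xt)^{un}=x^{un}\lambda(x)^{-u}$. Therefore
\[ \frac{|L_{un}(G)|}{un}=\frac{|\{x\in K : x^{un}=\lambda(x)^u\}|}{ur}. \]
The numerator on the right depends only on $u$ modulo $r$, so the maximum is attained with $1\leq u\leq r$.
\end{proof}

\section{\bf Proof of the Theorems}

\begin{proof}[Proof of Theorem \ref{C}]
We show that $\GM(f_G)\leq|G|$ by induction on $|G|$. By Lemma \ref{base}, we may assume that $G$ has a non-cyclic abelian normal subgroup.

Let $E\neq1$ be an elementary abelian normal $p$-subgroup of $G$, to be chosen below, and let $Y/E=Z(G/E)$. For $g\in G$, let $m$ be the order of $g^6$ modulo $Y$, and put
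\[ y(g)=g^{6m}\in Y,\qquad \rho(g)=|\langle g\rangle\cap E|\cdot i(y(g)). \]
Since $Z(G)\leq Y$, we have $i(g^6)=m\cdot i(y(g))$. Hence
\[ f_G(g)=f_{G/E}(gE)\,\rho(g). \]
By induction, it is enough to find $E$ such that
\begin{equation}\label{eq2}
\GM(\rho)\leq|E|.
\end{equation}
Note that $\rho$ is a class function and that $|\langle g\rangle\cap E|\leq p$. We distinguish two cases.

\textbf{Case (I).} Some normal subgroup $E$ of prime order $p$ is not centralized by the corresponding subgroup $Y$.

Choose $y_0\in Y\setminus C_G(E)$ and let $H=C_G(y_0)$. The conjugates of $y_0$ under $G$ lie in $y_0E$, and those under $E$ already fill this coset. Hence $G=EH$ and $E\cap H=1$. It follows that $Y\cap H=Z(H)$. Let $\chi$ and $\sigma$ be as in Lemma \ref{numeric}, with $P=E$.

If $g\in C_G(E)$, then $i(y(g))\leq p$ by Lemma \ref{lift}(c), and so $\rho(g)\leq p^2$.

Let $g\notin C_G(E)$. Then all elements of $gE$ are conjugate, so we may assume that $g\in H$. Now $\langle g\rangle\cap E=1$ and $y(g)\in Z(H)$. An element of $Z(H)$ is central in $G$ as soon as it centralizes $E$. Therefore
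\[ \rho(g)=o(\chi(y(g)))\leq o(\chi(g^6)). \]

Thus $\rho\leq\sigma$, and Lemma \ref{numeric} gives (\ref{eq2}).

\textbf{Case (II).} No normal subgroup of prime order is as in Case (I).

Take for $E$ a non-cyclic elementary abelian normal subgroup of least order. Then $|E|\geq p^2$, and every proper $G$-invariant subgroup of $E$ has order at most $p$. We show that $\rho(g)\leq|E|$ for every $g\in G$. Write $y=y(g)$.
\begin{itemize}
\item Let $C_E(y)=1$. As $y\in\langle g\rangle$, we have $\langle g\rangle\cap E=1$. So $\rho(g)=i(y)<|E|$ by Lemma \ref{lift}(b).

\item Let $C_E(y)=E$. Then $\rho(g)\leq p^2\leq|E|$ by Lemma \ref{lift}(c).

\item Let $1<C_E(y)<E$. By Lemma \ref{lift}(a), the kernel $E_0$ and the image $E_1$ of $y-1$ are $G$-invariant. Both are non-trivial and proper, so both have order $p$, and $|E|=p^2$.

Suppose that $E_0\neq E_1$. Then $E=E_0\times E_1$, and $y$ acts non-trivially on $E_1$. So does $y^p$, because $|{\rm Aut}(E_1)|=p-1$. On the other hand, $y$ centralizes $E/E_1$. By Lemma \ref{lift}(c), applied in $G/E_1$, the element $y^p$ is central modulo $E_1$. Thus $E_1$ is as in Case (I), contrary to our assumption.

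Hence $E_0=E_1$, and $(y-1)^2=0$ on $E$. If $p=2$, then $G$ stabilizes $E_0$ and so induces a group of order at most $2$ on $E$. As $y$ is a square, it would centralize $E$, which is not the case. So $p\geq3$, and Lemma \ref{lift}(c) gives $\rho(g)\leq p^2=|E|$.
\end{itemize}
This proves (\ref{eq2}) and completes the induction.

The remaining assertions follow from $i(g)\leq 6\,i(g^6)$ and from
\[ o(g)=i(g)\,|\langle g\rangle\cap Z(G)|\leq i(g)\exp Z(G). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $Z$ be a central cyclic subgroup of index $r$, and let $z=|Z|=\exp Z(G)$. For $g\in G$ put
\[ e(g)={\rm lcm}(o(g),z). \]
This is a multiple of $z$ dividing $rz$, so it takes at most $\tau(r)$ values. Each value $d$ is taken at most $|L_d(G)|\leq kd$ times. Hence
\begin{equation}\label{eq3}
\sum_{g\in G}\frac1{e(g)}\leq k\tau(r).
\end{equation}
In particular, $e(g)\geq|G|/(k\tau(r))$ for some $g$. The abelian group $\langle g\rangle Z$ has exponent $e(g)$, so $G$ has a cyclic subgroup of index at most $k\tau(r)$.

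To bound $r$, let $\pi$ be the set of prime divisors of $r$. The Hall $\pi'$-subgroup $Z_1$ of $Z$ is a central Hall subgroup of $G$, so $G=G_1\times Z_1$ for some subgroup $G_1$. Replacing $G$ by $G_1$ does not change $r$ and does not increase $B(G)$. So we may assume that every prime divisor of $z$ divides $r$.

Put $w(g)=z/\gcd(o(g),z)$, so that $e(g)=o(g)w(g)$. The order of $\langle g\rangle\cap Z(G)$ divides $\gcd(o(g),z)$. Hence $o(g)\leq i(g)z/w(g)$, and
\begin{equation}\label{eq4}
e(g)^2\leq o(g)\,i(g)\,z\,w(g).
\end{equation}

We now estimate $\GM(w)$. Let $p^a$ be the $p$-part of $z$, and let $1\leq j\leq a$. Then $p^j$ divides $w(g)$ if and only if the $p$-part of $o(g)$ divides $p^{a-j}$. Two elements with this property in the same coset of $Z$ commute, so their quotient is an element of $Z$ with the same property. There are $z/p^j$ such elements in $Z$. Thus $p^j$ divides $w(g)$ for at most $|G|/p^j$ elements $g$. Since $\sum_{j\geq1}p^{-j}=1/(p-1)$ and $p\leq2^{p-1}$, we get
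\[ \GM(w)\leq\prod_{p\mid z}p^{1/(p-1)}\leq\prod_{p\mid r}2\leq\tau(r). \]

By (\ref{eq4}) and Theorem \ref{C}, it follows that $\GM(e)^2\leq6|G|z\tau(r)$. By (\ref{eq3}) and the inequality between the arithmetic and geometric means, $|G|\leq k\tau(r)\GM(e)$. Therefore
\[ |G|^2\leq 6k^2\tau(r)^3|G|z, \]
that is, $r\leq6k^2\tau(r)^3$.

Finally, Lemma \ref{divisor} shows first that $r=O(k^3)$, and then that $\tau(r)\leq\exp(O(\log k/\log\log k))=k^{o(1)}$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{divisor}, the inequality $r\leq6k^2\tau(r)^3$ bounds $r$ effectively in terms of $k$. For each $r$ there are finitely many data of degree $r$ up to isomorphism, and $b(K,\lambda)$ is given by a finite count. So $\mathcal D_k$ is finite and computable.

If $(K,\lambda)\in\mathcal D_k$ and $n$ is admissible, then $B(G(K,\lambda,n))=k$ by Lemma \ref{constant}.

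Conversely, let $B(G)=k$. By Theorem \ref{A} and Lemma \ref{datum}, we have $G\cong G(K,\lambda,n)$ for a datum whose degree satisfies $r\leq6k^2\tau(r)^3$. Lemma \ref{constant} gives $b(K,\lambda)=k$, so $(K,\lambda)\in\mathcal D_k$.
\end{proof}

We close with the sharpness of Theorem \ref{A} and with some consequences.

\begin{remark}\label{sharp}
The group $C_p\times C_p$ has global breadth $p$, and its largest cyclic subgroups have index $p$. So the exponent $1$ in Theorem \ref{A} is best possible.

For the exponent $2$, let $G={\rm AGL}(1,q)$, where $q\geq3$ is a power of a prime $p$, and let $d=\gcd(e,q-1)$. Then $|L_e(G)|=1+q(d-1)$ if $p\nmid e$, and $|L_e(G)|=qd$ if $p\mid e$. Hence $k=B(G)=q-1$. Since $Z(G)=1$, we have $r=|G|=k(k+1)$.

The inequality $|G|\leq B(G)(B(G)+1)$ suggested by this example is false in general, even when $Z(G)=1$. Indeed, let $G={\rm AGL}(1,4)\times{\rm AGL}(1,8)$, which has exponent $42$. For $e=2,3,6,7,14,21,42$, the values of $|L_e(G)|$ are
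\[ 32,\ 9,\ 96,\ 49,\ 224,\ 441,\ 672. \]
So $B(G)=21$, while $|G|=672>21\cdot22$. We do not know whether the factor $\tau(r)^3$ in Theorem \ref{A} can be replaced by a constant.
\end{remark}

\begin{remark}
By Theorem \ref{B}, the orders of the groups of global breadth $k$ form a finite union of arithmetic progressions. Also, the number of such groups of any given order is bounded in terms of $k$ alone.
\end{remark}

\begin{remark}
Let $r$ be as in Theorem \ref{A}. Theorem \ref{C} gives
\[ \sum_{g\in G}\frac1{o(g)}\geq\frac{|G|}{\GM(o)}\geq\sqrt{r/6}. \]
The sum on the left is at most the number of cyclic subgroups of $G$. So a group with $c$ cyclic subgroups has a central cyclic subgroup of index at most $6c^2$.
\end{remark}

\begin{thebibliography}{10}

\bibitem{BK}
M.~Baniasad Azad, B.~Khosravi,
\newblock A criterion for solvability of a finite group by the sum of element orders,
\newblock {\em J. Algebra}, 516 (2018) 115--124.

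\bibitem{Gor}
D.~Gorenstein,
\newblock {\em Finite Groups},
\newblock 2nd ed., Chelsea, New York, 1980.

\bibitem{HW}
G.H.~Hardy, E.M.~Wright,
\newblock {\em An Introduction to the Theory of Numbers},
\newblock 5th ed., Oxford University Press, 1979.

\bibitem{HR1}
H.~Heineken, F.G.~Russo,
\newblock Groups described by element numbers,
\newblock {\em Forum Math.}, 27 (2015) 1961--1977.

\bibitem{HR2}
H.~Heineken, F.G.~Russo,
\newblock On a notion of breadth in the sense of Frobenius,
\newblock {\em J. Algebra}, 424 (2015) 208--221.

\bibitem{HLM}
M.~Herzog, P.~Longobardi, M.~Maj,
\newblock Two new criteria for solvability of finite groups,
\newblock {\em J. Algebra}, 511 (2018) 215--226.

\bibitem{Isa}
I.M.~Isaacs,
\newblock {\em Finite Group Theory},
\newblock Amer. Math. Soc., Providence, RI, 2008.

\bibitem{Luc}
A.~Lucchini,
\newblock On the order of transitive permutation groups with cyclic point-stabilizer,
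\newblock {\em Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.}, 9 (1998) 241--243.

\bibitem{MS}
W.~Meng, J.~Shi,
\newblock On an inverse problem to Frobenius' theorem,
\newblock {\em Arch. Math. (Basel)}, 96 (2011) 109--114.

\bibitem{MSC}
W.~Meng, J.~Shi, K.~Chen,
\newblock On an inverse problem to Frobenius' theorem II,
\newblock {\em J. Algebra Appl.}, 11 (2012) 1250092.

\end{thebibliography}
\end{document}
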